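\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ob}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Object Reachability via Swaps in Paths:\\ A Short Proof and a Cubic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textsc{Housing Market} problem over a social network, every agent owns one object, and two neighbors may swap their objects when both gain. \textsc{Object Reachability} asks whether some sequence of swaps brings a given object to a given agent. For $n$ agents with strict preferences on a path, Huang and Xiao, and independently Bentert, Chen, Froese and Woeginger, solved this problem in $O(n^4)$ time by a detailed structural analysis followed by a reduction to \textsc{2-Sat}. We give a short, self-contained proof of their theorem. A solution is described by the set of objects that pass the target object, and the prefix counts of this set are checked by constraints on consecutive Boolean variables. The proof also improves the running time to $O(n^3)$.
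\end{abstract}

\section{Introduction}

The reallocation of indivisible objects among their owners is a classical subject in economics and computer science. Its basic model is the \textsc{Housing Market} of Shapley and Scarf~\cite{SS}, in which every agent owns one object and ranks all of them. Gourv\`es, Lesca and Wilczynski~\cite{GLW} introduced a decentralized version: the agents are the vertices of a network, and objects change hands only through mutually profitable swaps between neighbors. They showed that \textsc{Object Reachability} is polynomial-time solvable in stars and NP-complete in trees. For paths they settled the case where the given agent is an endpoint, and left the general case open.

The question was answered by Huang and Xiao~\cite{HXconf,HX} and by Bentert, Chen, Froese and Woeginger~\cite{BCFW}. Both algorithms take $O(n^4)$ time and end with a call to \textsc{2-Sat}, a technique treated at length in~\cite{Bentert}. Huang and Xiao also proved that the problem in paths is NP-hard when ties are allowed. Later, M\"uller and Bentert~\cite{MB} studied the reachability of a whole assignment in cycles. Li, Plaxton and Sinha~\cite{LPS} gave an $O(n^2)$ algorithm for paths in a different model, where the network is on the objects. We know of no shorter proof or better bound for the original problem than those of~\cite{HX,BCFW}.

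In this paper we give a simpler proof of the theorem for strict preferences in paths \cite[Theorem~1]{HX}, with the stronger bound $O(n^3)$. The argument in~\cite{HX} runs through thirteen lemmas. It trims both ends of the path and characterizes reachable assignments by three kinds of pairwise compatibility. It then shows that compatibility survives a swap, and prunes lists of candidate objects until at most two remain for each agent. The argument in~\cite{BCFW} sorts the objects into types and analyzes which selections of them can occur together. Our proof consists of one observation and three short lemmas, and rests on two changes.

First, we describe a solution by the set of objects that pass the target object. The condition on this set only says that an explicit list of exchanges is rational. No trimming is needed, and no compatibility condition either. Second, we attach to each object a counter whose value is a function of a single Boolean variable. Constraints on consecutive variables then verify all the counters, which replaces the candidate lists and the analysis of types. Every constraint can be evaluated in constant time, and this saves the factor of $n$.

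Several ingredients come from the earlier work. The monotone movement of objects is used throughout this literature. Guessing the last object swapped with the target, and finishing with \textsc{2-Sat}, are common to~\cite{HX,BCFW}. Both papers also read the place of a swap from the preferences, and the two quantities in our Lemma~\ref{lem:two} correspond to the two candidate destinations of an object in~\cite{HX}. The order of exchanges in our sweep is the one used in~\cite{HX}, and swaps are located by counting in~\cite{HX,MB}. We prove everything we need from these sources. The only result used without proof is the linear-time algorithm for \textsc{2-Sat}, and the original bound $O(n^4)$ does not need even that.

Section~\ref{sec:back} fixes the notation, Section~\ref{sec:path} contains the proof, and Section~\ref{sec:con} closes with two questions.

\section{Background}\label{sec:back}

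\subsection{Models and Dynamics}

The agents $1,\dots,n$ lie on a path in this order, from left to right. Agent $i$ starts with object $o_i$ and has a strict linear order $\succ_i$ on $\{o_1,\dots,o_n\}$, where $o\succ_i o'$ means that she prefers $o$ to $o'$. We call an ordered pair of objects $(o,o')$ \emph{swappable at $q$} if
\[
1\le q<n,\qquad o'\succ_q o\qquad\text{and}\qquad o\succ_{q+1}o'.
\]
An exchange of objects between agents $q$ and $q+1$ is a \emph{swap} if the objects they hold beforehand, in this order, are swappable at $q$. An object is \emph{reachable} for an agent if she holds it after some sequence of swaps.

\subsection{Problems}

\noindent\rule{\linewidth}{0.2mm}\\
\textsc{Object Reachability} in paths\\
\textbf{Instance:} Strict preferences $\succ_1,\dots,\succ_n$, an agent $k$ and an object $o_l$.\\
\textbf{Question:} Can agent $k$ obtain $o_l$ through a sequence of swaps?\\[-2mm]
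\rule{\linewidth}{0.2mm}

\medskip
The case $l=k$ is trivial and the path can be reversed, so we assume $l<k$ throughout.

\textsc{2-Sat} is the satisfiability problem for conjunctions of clauses with at most two literals each. For $N$ variables and $M$ clauses, it can be decided in $O(N+M)$ time, and a satisfying assignment, if there is one, can be found within the same bound~\cite{APT}.

\section{\textsc{Object Reachability} in Paths}\label{sec:path}

The proof has three steps.
\begin{enumerate}
\item Reachability is equivalent to the existence of a \emph{feasible set} of indices, whose definition involves the preferences and the prefix counts of the set.
\item Once the largest element of a feasible set is fixed, the prefix count at $i$ depends only on whether $i$ is in the set.
\item Substituting these values into the definition gives an instance of \textsc{2-Sat}.
\end{enumerate}

\subsection{Basic Properties}

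\begin{ob}\label{ob:basic}
The following hold in every sequence of swaps.
\begin{enumerate}
\item[(a)] An agent who holds $o$, and later a different object $o'$, prefers $o'$ to $o$.
\item[(b)] Every object moves in at most one direction.
\item[(c)] Two objects are swapped with each other at most once, and two objects that move in the same direction keep their order on the path.
\end{enumerate}
\end{ob}

\begin{proof}
Each swap strictly improves both of its agents. This gives (a), and shows that no object returns to an agent it has left. An object that changed direction would do so, which gives (b). Two objects change order only when they are swapped with each other. Such a swap sends the left one to the right and the right one to the left, so (c) follows from (b).
\end{proof}

\subsection{Characterization of Reachability}

For a set $S\subseteq\{l+1,\dots,n\}$ and an index $i\ge l$, define the \emph{counter}
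\[
p_i=l+|\{s\in S: s<i\}|.
\]
Call $(i,j)$ a \emph{crossing pair} if $l\le i<j$, $i\notin S$ and $j\in S$. For such a pair, $p_j-p_i$ is the number of elements of $S$ strictly between $i$ and $j$.

\begin{definition}\label{def:feasible}
The set $S$ is \emph{feasible} if $|S|=k-l$ and, for every crossing pair $(i,j)$, the pair $(o_i,o_j)$ is swappable at $i+p_j-p_i$.
\end{definition}

The \emph{sweep} of $S$ has one round for each $j\in S$, in increasing order. In round $j$, object $o_j$ is exchanged with its left neighbor again and again until it has passed $o_l$.

\begin{lemma}\label{lem:set}
Object $o_l$ is reachable for agent $k$ if and only if there is a feasible set. The sweep of any feasible set is a sequence of swaps that brings $o_l$ to agent $k$.
\end{lemma}

\begin{proof}
Let $S$ be feasible. By induction on the rounds, in round $j$ object $o_j$ passes exactly the objects $o_i$ with $l\le i<j$ and $i\notin S$, and moves each of them one step to the right. Such an object $o_i$ has already moved once for each element of $S$ between $i$ and $j$, so it is at agent $i+p_j-p_i$ when it meets $o_j$. Hence every exchange is a swap, and $o_l$ ends at agent $l+|S|=k$.

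Conversely, take a sequence of swaps that ends with $o_l$ at agent $k$. Let $S$ be the set of indices of the objects swapped with $o_l$. By Observation~\ref{ob:basic}, $o_l$ makes $k-l$ steps to the right, each past a different object that starts on its right and moves left. So $S\subseteq\{l+1,\dots,n\}$ and $|S|=k-l$. If $(i,j)$ is a crossing pair, then $o_j$ ends to the left of $o_l$, while $o_i$ either is $o_l$ or stays to its right. Thus $o_i$ and $o_j$ change order, and so
\begin{equation}\label{eq:cross}
\text{for every crossing pair $(i,j)$, object $o_i$ moves right and is swapped with $o_j$.}
\end{equation}
Now fix a crossing pair $(i,j)$. All objects swapped with $o_i$ start on its right and move left. They keep their order, so $o_i$ meets them in increasing order of index. Consider an index $s$ with $i<s<j$. If $s\in S$, then $o_s$ is swapped with $o_i$, by~\eqref{eq:cross} for $(i,s)$. If $s\notin S$, then $o_s$ moves right, by~\eqref{eq:cross} for $(s,j)$, and is not swapped with $o_i$. Therefore $o_i$ makes exactly $p_j-p_i$ steps before its swap with $o_j$. So $(o_i,o_j)$ is swappable at $i+p_j-p_i$, and $S$ is feasible.
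\end{proof}

\subsection{Computing Feasible Sets}

The largest element of a feasible set is at least $k$, since the set has $k-l$ elements greater than $l$. Fix a candidate $m\in\{k,\dots,n\}$ for this element. For $l\le i\le m$, define
\begin{align*}
\tau_i(1)&=\max\{q: q<\min(i,k)\text{ and }o_i\succ_q o_l\},\\
\tau_i(0)&=i+k-\min\{q: q>\max(i,k-1)\text{ and }o_i\succ_q o_m\}.
\end{align*}
Here $q$ ranges over the agents. If one of these sets is empty, we give the corresponding $\tau_i(\cdot)$ the arbitrary value $0$. These numbers depend only on the instance and on $m$.

\begin{lemma}\label{lem:two}
Let $S$ be a feasible set with $\max S=m$, and let $l\le i\le m$. Then $p_i=\tau_i(1)$ if $i\in S$, and $p_i=\tau_i(0)$ if $i\notin S$.
\end{lemma}

\begin{proof}
We have $p_l=l$ and $p_m=k-1$. Perform the sweep of $S$. It takes $o_l$ from agent $l$ to agent $k$, and $o_m$ from agent $m$ to agent $k-1$.

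Suppose that $i\in S$. Then $o_l$ and $o_i$ are swapped between agents $c=p_i$ and $c+1$. So $c<\min(i,k)$ and $o_i\succ_c o_l$. Every agent $q$ with $c<q<\min(i,k)$ holds $o_i$ before this swap and $o_l$ after it, and hence prefers $o_l$ to $o_i$. Thus $c$ is the maximum in the definition of $\tau_i(1)$.

Suppose that $i\notin S$. Then $o_i$ and $o_m$ are swapped between agents $c-1$ and $c=i+k-p_i$. So $c>\max(i,k-1)$ and $o_i\succ_c o_m$. Every agent $q$ with $\max(i,k-1)<q<c$ holds $o_i$ before this swap and $o_m$ after it, and hence prefers $o_m$ to $o_i$. Thus $c$ is the minimum in the definition of $\tau_i(0)$, and $p_i=i+k-c=\tau_i(0)$.
\end{proof}

Introduce variables $x_l,\dots,x_m\in\{0,1\}$, where $x_i=1$ stands for $i\in S$. We write $t_i$ as an abbreviation for $\tau_i(x_i)$, so $t_i$ is a function of $x_i$ alone. Let $\Phi_m$ be the following system of constraints.
\begin{enumerate}
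\item[(C1)] $x_l=0$, \ $t_l=l$, \ $x_m=1$ \ and \ $t_m=k-1$.
\item[(C2)] For $l\le i<m$: \ $t_{i+1}=t_i+x_i$.
\item[(C3)] For $l\le i<j\le m$: \ if $x_i=0$ and $x_j=1$, then $(o_i,o_j)$ is swappable at $i+t_j-t_i$.
\end{enumerate}
Each constraint involves at most two variables. Writing one clause to forbid each violating choice of their values turns $\Phi_m$ into an instance of \textsc{2-Sat}.

\begin{lemma}\label{lem:sat}
The solutions of $\Phi_m$ are exactly the indicator vectors of the feasible sets with largest element $m$.
\end{lemma}

\begin{proof}
Let $x$ be the indicator vector of a feasible set with largest element $m$. By Lemma~\ref{lem:two}, $t_i=p_i$ for all $l\le i\le m$. Then (C1) and (C2) follow from the definition of the counters and from $|S|=k-l$, and (C3) is the condition on crossing pairs.

Conversely, let $x$ be a solution and put $S=\{i:x_i=1\}$. By (C1), $l\notin S$, $\max S=m$ and $t_l=p_l$. By (C2) and induction, $t_i=p_i$ for all $l\le i\le m$. In particular $p_m=k-1$, so $|S|=k-l$. Now (C3) says that $S$ is feasible.
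\end{proof}

\subsection{The Whole Algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Object Reachability} in paths}\label{alg:main}
\KwIn{Strict preferences $\succ_1,\dots,\succ_n$, an agent $k$ and an object $o_l$ with $l<k$}
\KwOut{A sequence of swaps that brings $o_l$ to agent $k$, or \textbf{no}}
\For{$m=k,\dots,n$}{
  Compute $\tau_i(0)$ and $\tau_i(1)$ for $l\le i\le m$, and build $\Phi_m$\;
  \If{$\Phi_m$ has a solution $x$}{\Return the sweep of $\{i:x_i=1\}$\;}
}
\Return \textbf{no}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Under strict preferences, \textsc{Object Reachability} in paths can be solved in $O(n^3)$ time. For a yes-instance, a suitable sequence of swaps is found within the same bound.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:main} is correct by Lemmas~\ref{lem:set} and~\ref{lem:sat}. We first tabulate, in $O(n^2)$ time, the rank of every object for every agent. A preference comparison then takes constant time. For a fixed $m$, each value $\tau_i(\cdot)$ is found by one scan of the agents, and each of the $O(n^2)$ constraints is converted into at most four clauses in constant time. So $\Phi_m$ is built and solved in $O(n^2)$ time. There are at most $n$ values of $m$, and a sweep has $O(n^2)$ swaps.
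\end{proof}

\begin{example}
Let $n=4$, $l=1$ and $k=3$. The preferences, with initial objects in boxes, and the values $\tau_i(\cdot)$ for $m=4$ are as follows.
\[
\begin{array}{ll}
1:& o_2\succ o_3\succ \boxed{o_1}\succ o_4\\
2:& o_4\succ o_1\succ o_3\succ \boxed{o_2}\\
3:& o_1\succ o_4\succ o_2\succ \boxed{o_3}\\
4:& o_3\succ o_2\succ \boxed{o_4}\succ o_1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
\tau_i(0)&1&1&2&0\\
\tau_i(1)&0&1&1&2
\end{array}
\]
Constraints (C1) and (C2) amount to $x_1=0$, $x_4=1$ and $x_2\ne x_3$. Both remaining choices satisfy (C3), so $\{2,4\}$ and $\{3,4\}$ are feasible. The sweep of $\{3,4\}$ is
\[
o_1o_2o_3o_4\ \to\ o_1o_3o_2o_4\ \to\ o_3o_1o_2o_4\ \to\ o_3o_1o_4o_2\ \to\ o_3o_4o_1o_2 .
\]
\end{example}

\noindent\textbf{Remark.} For the bound $O(n^4)$ of~\cite{HX,BCFW}, the linear-time solver can be replaced by plain propagation, as in Even, Itai and Shamir~\cite{EIS}. Pick an unset variable, give it a trial value, and propagate all values forced by the clauses. If no conflict arises, then every clause containing a set variable is satisfied and the other clauses are untouched, so we may keep these values and continue. Otherwise undo the trial and try the opposite value. If both values fail, the formula is unsatisfiable. For each $m$ there are at most $2n$ trials, each taking $O(n^2)$ time.

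\section{Conclusion and Discussion}\label{sec:con}

We have shown that \textsc{Object Reachability} in paths under strict preferences reduces directly to at most $n$ instances of \textsc{2-Sat}, each of size $O(n^2)$. The reduction works because a solution is governed by one counter per object, and each counter has at most two possible values once the last swap is guessed.

Two questions remain. The input has size $\Theta(n^2)$, and the extra factor of $n$ in Theorem~\ref{thm:main} comes only from trying all values of $m$. Can the formulas $\Phi_m$ be handled together in less than cubic time? The problem is also known to be polynomial-time solvable in cycles~\cite{BCFW}. Do counters give an equally short proof there?

\end{document}
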